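\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm,cite}
\usepackage[left=2.5cm, right=2.5cm, top=3cm, bottom=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\allowdisplaybreaks

\begin{document}

\title[$q$-Baker--Forrester identities of AFLT type]
{$q$-Baker--Forrester identities of AFLT type: the exact range, the first correction and an elliptic analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
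Xin and Zhou evaluated the $q$-Baker--Forrester constant term with a complete symmetric function and a Macdonald polynomial of restricted length inserted. We extend their theorem in three ways. (i) The Baker--Forrester average factors into two continued $q$-Morris averages. This gives product formulas with four Macdonald polynomials, and also extends a recent theorem of Huang, Jiang and Zhou. (ii) We find all pairs of partitions for which the AFLT product formula holds. One step outside this range the constant term is a sum of two explicit products. (iii) We prove an elliptic analogue with four skew interpolation functions.
\end{abstract}

\maketitle

\section{Introduction}

Among the many forms of Selberg's integral \cite{Selberg}, the one that concerns us is the constant term of
\begin{equation}\label{Morris}
\prod_{i=1}^n(1/z_i)_a(qz_i)_b\prod_{1\le i<j\le n}(z_i/z_j)_c(qz_j/z_i)_c,
\end{equation}
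where $(z)_k=(z;q)_k$ is the $q$-shifted factorial. Its value was conjectured by Morris \cite{Morris} and established by Habsieger \cite{Habsieger} and Kadell \cite{Kadell}.

Albion, Rains and Warnaar \cite{ARW} inserted two Macdonald polynomials into this constant term, obtaining a $q$-analogue of the integral of Alba, Fateev, Litvinov and Tarnopolskiy (AFLT) \cite{AFLT}. We need their result in a form where $n$ enters only through a parameter $U$. For indeterminates $A,B,U,q,T$, let $Q_\lambda=Q_\lambda(q,T)$ be the dual Macdonald function, and put
\begin{gather*}
(z)_\lambda=\prod_{(i,j)\in\lambda}(1-zq^{j-1}T^{1-i}),\qquad D=\frac{qBU}{T},\qquad \xi=\frac{T/(qB)-A}{1-T},\\
\cC_{\lambda,\mu}=Q_\lambda\Big[\frac{1-U}{1-T}\Big]Q_\mu\Big[\frac{T/(qB)-AU}{1-T}\Big],
\end{gather*}
in plethystic notation. Define
\begin{align}
\cA_{\lambda,\mu}&=\cC_{\lambda,\mu}\frac{A^{|\lambda|}(1/A)_\lambda(qB/T)_\mu}{(DT^{-\ell(\mu)})_\lambda(DT^{-\ell(\lambda)})_\mu}
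\prod_{i=1}^{\ell(\lambda)}\prod_{j=1}^{\ell(\mu)}\frac{(DT^{1-i-j})_{\lambda_i+\mu_j}}{(DT^{2-i-j})_{\lambda_i+\mu_j}},\label{defA}\\
\cB_{\lambda,\mu}&=\cC_{\lambda,\mu}\frac{(qBT^{\ell(\lambda)-1})_\mu}{(qAU/T)_\lambda(D)_\mu}\prod_{(i,j)\in\lambda}(-q^jT^{1-i})
\prod_{i=1}^{\ell(\lambda)}\frac{\prod_{j=1}^{\mu_1}(1-Bq^{j-\lambda_i}T^{i-1-\mu'_j})}{(qBT^{i-1})_{\mu_1-\lambda_i}}.\label{defB}
\end{align}
The AFLT identity says that for $(A,B,T,U)=(q^a,q^b,q^c,q^{nc})$ the normalized constant terms of $Q_\lambda(z)Q_\mu[z+\xi]$ and $Q_\lambda(z^{-1})Q_\mu[z+\xi]$ against \eqref{Morris} are $\cA_{\lambda,\mu}$ and $\cB_{\lambda,\mu}$, provided no denominator vanishes. These are \cite[(1.4)]{XZ} and \cite[(1.5)]{HJZ}, with the factors for $\ell(\lambda)<i\le n$ telescoped; see also \cite{ZhouAFLT}.

Let $M=M_{A,B,U}$ be the bilinear form on symmetric functions determined by
\[
M\big(Q_\mu[\,\cdot+\xi],Q_\lambda\big)=\cB_{\lambda,\mu}.
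\]
Thus $M(f,g)$ is the $q$-Morris average of $f(z)g(z^{-1})$, continued rationally in all its parameters.

Baker and Forrester \cite{BF} lowered the exponent $c$ for part of the variables. For $0\le s,m\le n$ let
\[
F_m=\prod_{i=1}^n(1/z_i)_a(qz_i)_{b+\chi(i>n-m)}\prod_{1\le i<j\le n}(z_i/z_j)_{c-\chi(i\le s)}(qz_j/z_i)_{c-\chi(i\le s)},
\]
where $\chi$ is the indicator function. (Our $s$ is the $n_0$ of \cite{XZ}.) K\'arolyi, Nagy, Petrov and Volkov \cite{KNPV} proved the conjectured value of $\CT F_0$, and also evaluated $\CT F_m$ for $m\ge n-s$. Zhou \cite{ZhouMulti} proved the multi-component version of the conjecture.

We take integers $a,b\ge0$ and $c\ge2$; for $c=1$ the first $s$ variables do not interact and we are back at \eqref{Morris}. Set
\begin{gather}
r=n-s,\qquad (z_1,\dots,z_n)=(y_1,\dots,y_s,x_1,\dots,x_r),\notag\\
A=q^a,\qquad B=q^b,\qquad t=q^{c-1},\qquad T=qt,\qquad U=T^rt^s,\label{spec}\\
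X=\sum_{i=1}^rx_i+\frac{1-t}{1-T}\sum_{j=1}^sy_j,\qquad
\bar X=\sum_{i=1}^r\frac1{x_i}+\frac{1-t}{1-T}\sum_{j=1}^s\frac q{y_j}.\notag
\end{gather}
Write $\langle H\rangle_m=\CT(HF_m)/\CT F_m$ and $\langle H\rangle=\langle H\rangle_0$.

The main theorem of Xin and Zhou \cite[Theorem 1.1]{XZ} is a product formula for the average $\langle Q_{(l)}[X]Q_\mu[X+\xi]\rangle$ with $\ell(\mu)<r$. Their second theorem evaluates $\langle Q_{(l)}[X]\rangle_m$ for $m\ge r$. Huang, Jiang and Zhou \cite{HJZ} recently treated three Macdonald polynomials. After inverting the variables, their insertion is $Q_\lambda[X]Q_\nu(y;T,t)$ times a plethystic translate of $Q_\mu[\bar X]$. They assume $\ell(\lambda),\ell(\mu)<r$ and one of three conditions: $\nu=0$; or $\lambda=0$ and $\nu_1\le r$; or $|\lambda|+|\nu|\le\min\{r,s\}$.

Let $\Lambda_\ell$ be the span of the $Q_\lambda$ with $\ell(\lambda)\le\ell$. A prime on $Q,\xi,\cA,\cB$ or $M$ means that $(q,T,U)$ is replaced by $(T,t,t^s)$, and that common factors are cancelled before \eqref{spec} is imposed. The value $M'(f,g)$ depends only on the Laurent polynomial $G=f(y)g(y^{-1})$, by Lemma~\ref{lem-M}, and we denote it by $M'(G)$. Our first result is a factorization.

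\begin{thm}\label{thm1}
Let $0\le\ell,\bar\ell\le r$, $f\in\Lambda_\ell$ and $g\in\Lambda_{\bar\ell}$. Let $G$ be a symmetric Laurent polynomial in $y_1,\dots,y_s$ in which all exponents lie in $[\bar\ell-r,\,r-\ell]$. Then
\begin{equation}\label{main1}
\big\langle f[X]\,g[\bar X]\,G(y)\big\rangle=M(f,g)\,M'(G).
\end{equation}
Moreover, $\langle f[X]g[\bar X]\rangle_m=M_{A,qB,U}(f,g)$ for $r\le m\le n$.
\end{thm}

\begin{cor}\label{cor1}
If $\ell(\lambda)+\ell(\mu)+\nu_1+\rho_1\le r$, then
\[
\big\langle Q_\lambda[X]\,Q_\mu[X+\xi]\,Q'_\nu(y)\,Q'_\rho[y+\xi']\big\rangle=\cA_{\lambda,\mu}\,\cA'_{\nu,\rho}.
\]
If $\ell(\lambda)+\nu_1\le r$ and $\ell(\mu)+\rho_1\le r$, then
\[
\big\langle Q_\lambda[\bar X]\,Q_\mu[X+\xi]\,Q'_\nu(y^{-1})\,Q'_\rho[y+\xi']\big\rangle=\cB_{\lambda,\mu}\,\cB'_{\nu,\rho}.
\]
\end{cor}

Note that the insertions of \cite[Theorem 1.1]{XZ} span $\Lambda_r$, so that theorem amounts to the case $g=G=1$ of \eqref{main1}. The last assertion of Theorem~\ref{thm1} extends \cite[Theorem 1.2]{XZ}. In view of \eqref{Minv} below, \eqref{main1} also evaluates the constant term of \cite{HJZ} as a product whenever $\ell(\lambda)+\nu_1\le r$ and $\ell(\mu)\le r$. This range contains all three of their cases.

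One would like to drop the restriction on the lengths. Our second result shows that this is impossible, and gives the formula that takes over just outside the range. Let $\hat\lambda$ be $\lambda$ with its first column removed. A superscript $+$ on $\cA$ or $\cB$ means that $(A,B,U)$ is replaced by $(A/q,qB,qU)$.

\begin{thm}\label{thm2}
Let $s\ge1$.
\begin{enumerate}
\item Let $b\ge1$, $\gamma=Bt^{s-1}$ and
\[
K=(-1)^r\gamma(1-A)\frac{(t^s;T)_{r+1}(A\gamma T;T)_r}{(\gamma;T)_{r+1}(q\gamma;T)_{r+1}}.
\]
If $\ell(\lambda)+\ell(\mu)=r+1$, then
\begin{equation}\label{wallA}
\big\langle Q_\lambda[X]Q_\mu[X+\xi]\big\rangle=\cA_{\lambda,\mu}+Kq^{|\hat\lambda|+|\hat\mu|}\cA^+_{\hat\lambda,\hat\mu}.
\end{equation}
If $\ell(\lambda)\le r$ and $\ell(\mu)=r+1$, then
\begin{equation}\label{wallB}
\big\langle Q_\lambda[\bar X]Q_\mu[X+\xi]\big\rangle=\cB_{\lambda,\mu}+Kq^{|\hat\mu|-|\lambda|}\cB^+_{\lambda,\hat\mu}.
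\end{equation}
\item Suppose that $\ell(\lambda)+\ell(\mu)>r$ and $\lambda_{n+1}\le s$. For each $a\ge\max\{\lambda_1,1\}$ and each sufficiently large $c$, the equality
\begin{equation}\label{naive}
\big\langle Q_\lambda[X]Q_\mu[X+\xi]\big\rangle=\cA_{\lambda,\mu}
\end{equation}
holds for only finitely many $b$.
\end{enumerate}
\end{thm}

Note that if $\lambda_{n+1}>s$, then $Q_\lambda[X]=0$ by \cite[Proposition 4.2]{XZ}, and $\cC_{\lambda,\mu}=0$ by \eqref{Cprod} below. So for $s\ge1$, apart from this trivial case, \emph{the product formula \eqref{naive} is an identity if and only if $\ell(\lambda)+\ell(\mu)\le r$.} In particular the hypothesis $\ell(\mu)<r$ of Xin and Zhou is optimal for $l\ge1$, and \eqref{wallA} evaluates their constant term for $\ell(\mu)=r$. We have no closed form for $\ell(\lambda)+\ell(\mu)\ge r+2$.

Our third result is elliptic. Let $\theta$ and $\Gamma$ be the theta function and the elliptic gamma function, and let $R^*_{\lambda/0}$ and $\Delta^0_\lambda$ be Rains' skew interpolation function and well-poised symbol with parameters $(q,T;p)$. All four are recalled in Section~\ref{sec-not}. For a list $V$ with product $U$, and parameters satisfying $U^2u_1\cdots u_6=pqT^2$, put
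\begin{align*}
\cR_{\lambda,\mu}(V)&=R^*_{\lambda/0}\big([V];UT^{-1/2}u_1,T^{1/2}u_2\big)\\
&\quad\times R^*_{\mu/0}\big([V,T^{-1/2}u_4,T^{-1/2}u_5];UT^{-3/2}u_3u_4u_5,T^{1/2}u_6\big),\\
\cS_{\lambda,\mu}&=\Delta^0_\lambda(\alpha_1|U)\prod_{k=3}^6\Delta^0_\lambda(\alpha_1|Uu_1u_k/T)\prod_{3\le j<k\le5}\Delta^0_\mu(\alpha_2|Uu_ju_k/T)\\
&\quad\times\frac{\Delta^0_\mu(\alpha_2|\beta)}{\Delta^0_\mu(\alpha_2|\beta UT^{-\ell(\lambda)})}
\prod_{i=1}^{\ell(\lambda)}\frac{\Delta^0_\mu(\alpha_2|\beta Uq^{\lambda_i}T^{-i})}{\Delta^0_\mu(\alpha_2|\beta Uq^{\lambda_i}T^{1-i})},
\end{align*}
where $\alpha_1=Uu_1/(Tu_2)$, $\alpha_2=Uu_3u_4u_5/(T^2u_6)$ and $\beta=Uu_1u_3u_4u_5/T^2$. The elliptic AFLT integral \cite[Theorem 1.4]{ARW} states that for $U=T^n$ and $n\geq\ell(\lambda)$ the average of $\cR_{\lambda,\mu}(T^{1/2}z_1^\pm,\dots,T^{1/2}z_n^\pm)$ against the elliptic Selberg density
\[
\Delta_n(z;u;T)=\prod_{i=1}^n\frac{\prod_{k=1}^6\Gamma(u_kz_i^\pm)}{\Gamma(z_i^{\pm2})}\prod_{1\le i<j\le n}\frac{\Gamma(Tz_i^\pm z_j^\pm)}{\Gamma(z_i^\pm z_j^\pm)}
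\]
is $\cS_{\lambda,\mu}$. (We have again telescoped the factors with $i>\ell(\lambda)$. In the arXiv version of \cite{ARW} the indices in the first argument of the last $\Delta^0_\mu$ are misprinted.)

Now let $0<q,t<1$ be independent, with $T=qt$ and $U=T^rt^s$ as before. Let $v_k=p^{1/6}\hat v_k$ with fixed $\hat v_k>0$, and let $m_1,\dots,m_6$ be nonnegative integers, subject to
\begin{equation}\label{bal}
U^2v_1\cdots v_6=pt^2,\qquad m_1+\dots+m_6=2r+1.
\end{equation}
Put $u_k=q^{1/2}v_k$ and
\[
\cW_{r,s}=\Delta_r(x;u;T)\Delta_s(y;v;t)\prod_{i=1}^r\prod_{j=1}^s\frac{\Gamma(q^{1/2}tx_i^\pm y_j^\pm)}{\Gamma(q^{1/2}x_i^\pm y_j^\pm)},\qquad
G_0=\prod_{j=1}^s\prod_{k=1}^6\prod_{i=1}^{m_k}\theta(v_kT^{i-1}y_j^\pm).
\]
The function $G_0\cW_{r,s}$ is nonnegative on the unit torus, and $\langle\cdot\rangle_{\rm ell}$ denotes the normalized integral against it. At $p=0$ and $t=q^{c-1}$, the factors depending on ratios of the variables become, after $x_i\mapsto q^{1/2}x_i$, those of the symmetrized Baker--Forrester product \eqref{W}. Let $V$ be the list of all $T^{1/2}x_i^{\pm}$ and $t^{1/2}y_j^\pm$, and $V'$ the list of all $t^{1/2}y_j^\pm$. A prime on $\cR$ or $\cS$ means that $(q,T,U,u_k)$ is replaced by $(T,t,t^s,T^{m_k}v_k)$.

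\begin{thm}\label{thm3}
Suppose that $\ell(\lambda)+\nu_1\le m_2$ and $\ell(\mu)+\rho_1\le m_6$. For generic $q,t,\hat v_k$ as above and sufficiently small $p>0$,
\[
\big\langle\cR_{\lambda,\mu}(V)\,\cR'_{\nu,\rho}(V')\big\rangle_{\rm ell}=\cS_{\lambda,\mu}\,\cS'_{\nu,\rho}.
\]
\end{thm}

We take $p$ small so that the unit torus can serve as the contour. The normalizing integral is not needed in the proof, and we do not evaluate it.

The proofs in \cite{XZ,HJZ} locate the roots of a polynomial in $q^a$. Ours use difference equations instead, in the following steps.
\begin{enumerate}
\item \textbf{A difference equation.} Shifting one variable $x_i$ by $q$ gives the equation satisfied by $q$-Morris averages, with one extra term for each $y_j$.
\item \textbf{Conversion.} In such a term, $y_j$ can be turned into an additional variable $x_0$.
\item \textbf{Symmetrization.} After symmetrizing over $x_0,\dots,x_r$, the extra term becomes a residue at infinity. It vanishes in the range of Theorem~\ref{thm1}, and one step further it produces $K$.
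\item \textbf{Uniqueness.} The equation determines the averages, and involves $r$ and $s$ only through $U$.
\end{enumerate}
Step (1) is the method of Aomoto \cite{Aomoto} and Kadell \cite{Kadell}, in the form known as loop equations or $q$-Virasoro constraints \cite{LPSZ,Zenkevich}. The parameters $(qt,t)$ occur in the work of Baker, Dunkl and Forrester \cite{BDF}. Both $(q,qt)$ and $(qt,t)$ occur in the factorization of double Macdonald polynomials by Blondeau-Fournier, Lapointe and Mathieu \cite{BLM}, which suggested the shape of \eqref{main1}. At $q=1$, Bershtein, Feigin and Trufanov \cite{BFT} have related Forrester's constant term to a coset decomposition.

Section~\ref{sec-not} fixes notation and Section~\ref{sec-tools} collects the tools. The difference equation is derived in Section~\ref{sec-eq}. Sections~\ref{sec-p1}, \ref{sec-p2} and \ref{sec-p3} contain the proofs of the three theorems.

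\section{Basic notation}\label{sec-not}

We follow \cite{Mac} for partitions and Macdonald polynomials. Thus $\ell(\lambda)$ is the length of $\lambda$ and $\lambda'$ its conjugate. For $k\ge0$ we have $(z)_k=\prod_{i=0}^{k-1}(1-zq^i)$ and $(z)_{-k}=1/(zq^{-k})_k$. Inside plethystic brackets every variable and parameter is a letter, so that $p_k[(1-U)/(1-T)]=(1-U^k)/(1-T^k)$.

The function $Q_\mu[\,\cdot+\xi]$ is $Q_\mu$ plus a combination of $Q_\kappa$ with $\kappa\subsetneq\mu$. Hence those with $\ell(\mu)\le\ell$ form a basis of $\Lambda_\ell$. By \cite[VI, (6.17)]{Mac},
\begin{equation}\label{Cprod}
\cC_{\lambda,\mu}=\frac{T^{n(\lambda)+n(\mu)}}{c'_\lambda c'_\mu}\Big(\frac T{qB}\Big)^{|\mu|}(U)_\lambda(AD)_\mu,
\end{equation}
where $c'_\lambda$ is the usual hook product.

Take auxiliary variables $w=(w_1,\dots,w_\ell)$ and $\bar w=(\bar w_1,\dots,\bar w_{\bar\ell})$. By the Cauchy identity,
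\begin{align*}
\Pi&:=\prod_{k=1}^\ell\frac1{\prod_i(w_kx_i)_c\prod_j(w_ky_j)_{c-1}}\prod_{k=1}^{\bar\ell}\frac1{\prod_i(\bar w_k/x_i)_c\prod_j(q\bar w_k/y_j)_{c-1}}\\
&\phantom{:}=\sum_{\lambda,\mu}Q_\lambda[X]Q_\mu[\bar X]P_\lambda(w)P_\mu(\bar w).
\end{align*}
We regard $\Pi$ as a power series in $w,\bar w$, and $\CT$ acts on the variables $x,y$ only. We shall compare $\langle\Pi\rangle$ with
\[
\Phi=\Phi_{A,B,U}(w,\bar w):=\sum_{\lambda,\mu}M(Q_\lambda,Q_\mu)P_\lambda(w)P_\mu(\bar w).
\]

In the elliptic setting, $\theta(z)=\theta(z;p)=(z;p)_\infty(p/z;p)_\infty$ and
\[
\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}.
\]
A sign $\pm$ in an argument indicates the product over both choices. We use
\begin{gather*}
\theta(p/z)=\theta(z),\qquad \theta(pz)=\theta(1/z)=-\theta(z)/z,\\
\Gamma(qz)=\theta(z)\Gamma(z),\qquad \Gamma(z)\Gamma(q/z)=1/\theta(z;q).
\end{gather*}
A \emph{theta function of degree $d$} is a holomorphic function $\phi$ on $\mathbb C^*$ with $\phi(1/z)=\phi(z)$ and $\phi(pz)=(pz^2)^{-d}\phi(z)$. For example, $\theta(vz^\pm)$ has degree $1$. Let
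\[
\Delta^0_\lambda(\alpha|z)=\prod_{(i,j)\in\lambda}\frac{\theta(q^{j-1}T^{1-i}z)}{\theta(pq^jT^{1-i}\alpha/z)}.
\]
For a list $V$ of even length with product $U$, Rains \cite[Section 2]{Rains} defines
\begin{equation}\label{skew}
R^*_{\lambda/0}([V];\alpha,\beta)=\sum_{\kappa\subset\lambda}
\genfrac\langle\rangle{0pt}{}{\lambda}{\kappa}_{[\frac\alpha\beta,\frac{\alpha\beta}{pq}]}
\genfrac\langle\rangle{0pt}{}{\kappa}{0}_{[\frac{pq}{\beta^2},\frac{pqU}{\alpha\beta}]}
\prod_{\zeta\in V}\Delta^0_\kappa\Big(\frac{pq}{\beta^2}\Big|\frac{pq}{\beta\zeta}\Big).
\end{equation}
About the elliptic binomial coefficients in \eqref{skew} we need only that they are meromorphic in $p$ for $0<|p|<1$ and in their other parameters, including $q$ and $T$, on $\mathbb C^*$.

\section{Main tools}\label{sec-tools}

\subsection{Rationality and polynomiality}

\begin{lem}\label{lem-M}
We have $M(Q_\lambda Q_\mu[\,\cdot+\xi],1)=\cA_{\lambda,\mu}$ and
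\begin{equation}\label{Minv}
M_{A,B,U}(f,g)=M_{B,A,U}\big(g[q\,\cdot\,],f[q^{-1}\,\cdot\,]\big).
\end{equation}
If $U=T^N$ for an integer $N\ge0$, then $M(f,g)$ depends only on the Laurent polynomial $f(z)g(z^{-1})$ in $N$ variables.
\end{lem}

\begin{proof}
These are identities between rational functions. For $c\ge1$, $N\ge0$ and large $a,b$, the form $M$ at $(A,B,T,U)=(q^a,q^b,q^c,q^{Nc})$ is the $q$-Morris average in $N$ variables. There the assertions hold; for \eqref{Minv} substitute $z_i\mapsto1/(qz_{N+1-i})$. These points are Zariski dense, and those with a given $N$ are dense in $U=T^N$.
\end{proof}

Under \eqref{spec}, no denominator of \eqref{defB} vanishes if $\ell(\lambda),\ell(\mu)\le r$. The same is true for $\ell(\mu)=r+1$ if $b,s\ge1$, and for $\cB'$ if both lengths are at most $s$. So all values of $M$ and $M'$ used below are defined.

Write $\omega(z)=\omega_{a,b}(z)=(1/z)_a(qz)_b$. Then
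\begin{equation}\label{omega}
(A-z)\,\omega(z)=(1-Bz)\,\omega(z/q).
\end{equation}
By the $q$-binomial theorem, the coefficient of $z^j$ in $\omega$ is $(-1)^jq^{\binom{j+1}2}\genfrac[]{0pt}{}{a+b}{a+j}$. Hence, for a fixed Laurent polynomial $H$, the constant term $\CT(HF_0)$ is a polynomial in $A$ when $b,c$ are fixed, and a polynomial in $B$ when $a,c$ are fixed. It therefore suffices to prove \eqref{main1}, \eqref{wallA} and \eqref{wallB} for $a\ge1$. In Sections~\ref{sec-eq}--\ref{sec-p2} we assume $a+b\ge1$, so that $1-Bz$ divides $\omega(z)$.

\subsection{The symmetrized product}

Let
\begin{equation}\label{W}
W_{r,s}=\prod_i\omega(x_i)\prod_j\omega(y_j)\prod_{i\ne j}(x_i/x_j)_c\prod_{i\ne j}(y_i/y_j)_{c-1}\prod_{i,j}(y_j/x_i)_{c-1}(qx_i/y_j)_{c-1}.
\end{equation}
Then
\begin{equation}\label{FW}
F_0=W_{r,s}\prod_{i<j}\frac{1-Tx_j/x_i}{1-x_j/x_i}\prod_{i<j}\frac{1-ty_j/y_i}{1-y_j/y_i}.
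\end{equation}
The last two products symmetrize to constants \cite[III, (1.4)]{Mac}. So $\langle H\rangle=\CT(HW_{r,s})/\CT W_{r,s}$ whenever $H$ is symmetric in $x$ and in $y$. The Baker--Forrester evaluation \cite{KNPV}, see \cite[(1.6)]{XZ}, takes the form
\begin{equation}\label{BF}
\CT W_{r,s}=r!\,s!\prod_{j=1}^s\frac{1-t}{1-t^j}\prod_{i=0}^{n-1}\frac{(q)_{a+b+\sigma_i}(q)_{\sigma_i+c-1}}{(q)_{a+\sigma_i}(q)_{b+\sigma_i}(q)_{c-1}},\qquad\sigma_i=ic-\min\{i,s\}.
\end{equation}

\subsection{Conversion of a variable}

Let $s\ge1$, and regard $W_{r+1,s-1}$ as a function of $x_0,\dots,x_r$ and $y_1,\dots,y_{s-1}$. Put
\begin{gather*}
I=\prod_{j<s}\frac{1-ty_s/y_j}{1-y_s/y_j},\qquad I^*=\prod_{j<s}\frac{1-ty_j/y_s}{1-y_j/y_s},\\
J_h=\prod_{i=1}^r\frac1{(1-hx_0/x_i)(1-x_i/x_0)},\qquad J^*_h=\prod_{i=1}^r\frac1{(1-x_0/x_i)(1-hx_i/x_0)}.
\end{gather*}

\begin{lem}\label{lem-conv}
We have
\[
I\,W_{r,s}\big|_{y_s=x_0}=J_tW_{r+1,s-1},\qquad
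(A-y_s)I^*W_{r,s}\big|_{y_s=qx_0}=(1-qBx_0)J^*_tW_{r+1,s-1}.
\]
\end{lem}

\begin{proof}
In both cases the factors linking $y_s$ to $y_j$ become $(y_j/x_0)_{c-1}(qx_0/y_j)_{c-1}$. Those linking $y_s$ to $x_i$ become $(x_0/x_i)_{c-1}(qx_i/x_0)_{c-1}$ and $(qx_0/x_i)_{c-1}(x_i/x_0)_{c-1}$ respectively. These equal $(x_0/x_i)_c(x_i/x_0)_c$ times the $i$th factor of $J_t$ and of $J_t^*$. The factor $\omega(qx_0)$ is handled by \eqref{omega}.
\end{proof}

\begin{lem}\label{lem-pf}
Let $h\ne0,1$ and $\phi(u)=\sum_{k=-r}^{r+1}\phi_ku^k$. The average of $\phi(x_0)J_h-\phi(x_0/h)J_h^*$ over all permutations of $x_0,\dots,x_r$ is
\[
\frac{1-h}{r+1}(-h)^{-r-1}\phi_{r+1}\,x_0\cdots x_r.
\]
\end{lem}

\begin{proof}
The function $E(u)=\phi(u)/\prod_{i=0}^r(1-hu/x_i)(1-x_i/u)$ vanishes at $0$ and takes the value $(-h)^{-r-1}\phi_{r+1}x_0\cdots x_r$ at $\infty$. The residues of $E(u)\,du/u$ at $x_0$ and $x_0/h$ are $\phi(x_0)J_h/(1-h)$ and $-\phi(x_0/h)J^*_h/(1-h)$. Now apply the residue theorem.
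\end{proof}

\section{A difference equation}\label{sec-eq}

Let $\ell\ge1$, and let $\tau_k$ and $\bar\tau_k$ multiply $w_k$ and $\bar w_k$ by $q$. Put
\[
\pi(u)=\prod_{k=1}^\ell(1-w_ku),\qquad\bar\pi(u)=\prod_{k=1}^{\bar\ell}(1-\bar w_k/u),\qquad\psi(u)=\prod_{k=2}^\ell(1-w_ku/q).
\]
Define the operator
\[
\cD=\frac{q+DT^{1-\ell}}{w_1}+\frac{A-q/w_1}{\bar\pi(1/(tw_1))}\tau_1^{-1}
+\sum_{k=1}^\ell\frac{(U-D/w_k)\,\psi(1/(tw_k))}{\bar\pi(1/(tw_k))\prod_{j\ne k}(1-w_j/w_k)}\tau_k-\mathcal N,
\]
where $\mathcal N=1+AU$ if $\bar\ell=0$, and otherwise
\[
\mathcal N=\sum_{k=1}^{\bar\ell}\frac1{\prod_{j\ne k}(1-\bar w_j/\bar w_k)}
\Big(\frac{U(A-T\bar w_k)}{1-tw_1\bar w_k}\bar\tau_k+\frac{(1-B\bar w_k)\psi(\bar w_k)}{\pi(t\bar w_k)}\bar\tau_k^{-1}\Big).
\]
Note that $r$ and $s$ enter $\cD$ only through $U$.

\begin{prop}\label{prop-eq}
If $s=0$, then $\cD\CT(\Pi W_{r,0})=0$. If $s\ge1$, let $G(y)\prod_j(1-By_j)$ be a symmetric Laurent polynomial, and suppose that
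\[
\phi(u):=\psi(u)(1-Bu)G(y_1,\dots,y_{s-1},u)=\sum_{k=-r}^{r+1}\phi_ku^k.
\]
Then, with $\Pi^+$ the kernel $\Pi$ for the variables of $W_{r+1,s-1}$,
\begin{equation}\label{loop}
\cD\CT(\Pi GW_{r,s})=\frac{s(1-t)(q-1)(-q)^r}{r+1}\CT\big(\phi_{r+1}\,x_0\cdots x_r\,\Pi^+W_{r+1,s-1}\big).
\end{equation}
\end{prop}

\begin{proof}
Let
\[
Z(u)=\prod_i\frac{u-Tx_i}{u-x_i}\prod_j\frac{u-ty_j}{u-y_j},\qquad
\tilde Z(u)=\frac U{Z(tu)}=\prod_i\frac{Tu-qx_i}{u-qx_i}\prod_j\frac{tu-y_j}{u-y_j},
\]
and consider the differential
\begin{equation}\label{diff}
\psi(u)\Big(\frac{(A-u)Z(u)}{\pi(u/q)\bar\pi(u/T)}+\frac{(1-Bu)\tilde Z(u)}{\pi(tu)\bar\pi(u)}\Big)\Pi\,\frac{du}u.
\end{equation}
We have $Z(\infty)=\tilde Z(0)=1$, $Z(0)=\tilde Z(\infty)=U$, and
\begin{align*}
Z(q/w_k)\Pi&=\tau_k^{-1}\Pi,&\tilde Z(1/(tw_k))\Pi&=U\tau_k\Pi,\\
Z(T\bar w_k)\Pi&=U\bar\tau_k\Pi,&\tilde Z(\bar w_k)\Pi&=\bar\tau_k^{-1}\Pi.
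\end{align*}
So the residues of \eqref{diff} at $\infty$, $q/w_1$, $1/(tw_k)$, $T\bar w_k$, $\bar w_k$ and $0$ add up to $-\cD\Pi$. Hence $\cD\Pi$ is the sum of the residues at the points $x_i$, $qx_i$ and $y_j$.

Multiply these residues by $GW_{r,s}$. Since $c\ge2$, the product $W_{r,s}$ is divisible by all $x_i-x_j$, $y_i-y_j$, $x_i-y_j$ and $qx_i-y_j$. Thus each of the two summands of \eqref{diff} gives, at each point, a power series with Laurent polynomial coefficients. In each of them we may rescale or permute variables without changing the constant term.

The residues at $x_i$ and $qx_i$ carry the factors $1-T$ and $T-1$. In the second one replace $x_i$ by $x_i/q$. By \eqref{omega}, the factors involving $x=x_i$ are then in both cases
\[
\frac{\psi(x)(A-x)\omega(x)\prod_{k\ne i}(x/x_k)_c(qx_k/x)_c\prod_j(qy_j/x)_{c-1}(qx/y_j)_{c-1}}{\prod_k(w_kx/q)_{c+1}\prod_k(\bar w_k/x)_{c+1}}.
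\]
So these two constant terms cancel. This settles the case $s=0$.

The $s$ residues at the $y_j$ contribute equally. At $y_s$ the two summands of \eqref{diff} carry the factors $(1-t)I^*$ and $(t-1)I$. Put $y_s=qx_0$ in the first and $y_s=x_0$ in the second. In both cases $\Pi$, divided by the factors $\pi$ and $\bar\pi$, becomes $\Pi^+$. The factors of $Z(qx_0)$ and $\tilde Z(x_0)$ that involve $x_1,\dots,x_r$ are $J^*_{1/q}/J^*_t$ and $J_{1/q}/J_t$. Therefore Lemma~\ref{lem-conv} gives
\[
\cD\CT(\Pi GW_{r,s})=s(1-t)\CT\Big(\big(\phi(qx_0)J^*_{1/q}-\phi(x_0)J_{1/q}\big)\Pi^+W_{r+1,s-1}\Big).
\]
Since $\Pi^+W_{r+1,s-1}$ is symmetric in $x_0,\dots,x_r$, Lemma~\ref{lem-pf} with $h=1/q$ yields \eqref{loop}.
\end{proof}

The case $s=0$ shows that $\cD\Phi=0$ for $U=T^N$ and all large $N$. The coefficients of $\Phi$ are rational in $U$, so
\begin{equation}\label{DPhi}
\cD\Phi=0\quad\text{identically in }U.
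\end{equation}

\begin{lem}\label{lem-unique}
Suppose that $DT^{1-\ell}$ is a positive power of $q$. Let $E$ be a power series in $w,\bar w$ that is symmetric in $w$. If $\cD E=0$ and $E|_{w=0}=0$, then $E=0$.
\end{lem}

\begin{proof}
Suppose not. Let $E_d$, with $d\ge1$, be the nonzero component of $E$ of lowest degree in $w$. It is annihilated by the part of $\cD$ of degree $-1$ in $w$, which is
\[
\frac{q+DT^{1-\ell}-q\tau_1^{-1}}{w_1}-D\sum_{k=1}^\ell\frac{\prod_{j\ge2}(1-w_j/(Tw_k))}{w_k\prod_{j\ne k}(1-w_j/w_k)}\tau_k.
\]
The $k$th fraction in the sum is $1/w_1$ times a power series in $w_2/w_1,\dots,w_\ell/w_{\ell-1}$. The constant term of that series is $1$ for $k=1$ and $(1-T)T^{1-k}$ for $k\ge2$. Let $w^\lambda$ be the lexicographically largest monomial of $E_d$; by symmetry $\lambda_1\ge1$. The coefficient of $w^\lambda/w_1$ gives
\[
q+DT^{1-\ell}-q^{1-\lambda_1}-Dq^{\lambda_1}-D(1-T)\sum_{k=2}^\ell T^{1-k}q^{\lambda_k}=0.
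\]
Every power of $q$ here is positive except $q^{1-\lambda_1}$, a contradiction.
\end{proof}

Since $DT^{1-\ell}=qBt^sT^{r-\ell}$, the lemma applies for $\ell\le r$. For $\ell=r+1$ we have $DT^{1-\ell}=\gamma$, and it applies if $b,s\ge1$.

\section{Proof of Theorem~\ref{thm1}}\label{sec-p1}

\subsection{The first factor}

Call $G$ \emph{admissible for $(\ell,\bar\ell)$} if $G\prod_j(1-By_j)$ is a symmetric Laurent polynomial with all exponents in $[\bar\ell-r,\,r-\ell+1]$. Such a $G$ remains admissible when $\ell$ or $\bar\ell$ is decreased.

\begin{prop}\label{prop-first}
If $0\le\ell,\bar\ell\le r$ and $G$ is admissible for $(\ell,\bar\ell)$, then
\[
\CT(\Pi GW_{r,s})=\Phi\cdot\CT(GW_{r,s}).
\]
\end{prop}

\begin{proof}
Let $E$ be the difference of the two sides. If $\ell\ge1$, then Proposition~\ref{prop-eq} applies with $\phi_{r+1}=0$, so $\cD E=0$ by \eqref{DPhi}. By Lemma~\ref{lem-unique} it suffices to show that $E|_{w=0}=0$. This is clear if $\bar\ell=0$, so the proposition holds in that case. In general we are reduced to the case $\ell=0$.

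For that case substitute $x_i\mapsto1/(qx_i)$ and $y_j\mapsto1/y_j$. Then $\bar X$ becomes $qX$. By \eqref{omega}, $GW_{r,s}$ becomes $G^*$ times the product $W_{r,s}$ with $a$ and $b$ interchanged, where
\[
G^*(y)=G(y^{-1})\prod_j\frac{B-y_j}{1-Ay_j}.
\]
Since $B-y_j=-y_j(1-B/y_j)$, the function $G^*$ is admissible for $(\bar\ell,\ell)$ with respect to the new parameters. The case already proved and \eqref{Minv} finish the proof.
\end{proof}

\subsection{The second factor}

\begin{prop}\label{prop-second}
If $G$ is a symmetric Laurent polynomial in $y$ with all exponents in $[-r,r]$, then $\langle G\rangle=M'(G)$.
\end{prop}

\begin{proof}
We may assume $s\ge1$. Let $-r\le k\le r-1$, and let $H$ be a symmetric Laurent polynomial in $y_1,\dots,y_{s-1}$. Let $S_{k,H}$ be the sum, over $j=1,\dots,s$, of the expression
\begin{equation}\label{SkH}
\big((1-BTy_s)I-T^{-k}(A-y_s)I^*\big)y_s^kH
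\end{equation}
with $y_s$ and $y_j$ interchanged. It is symmetric with at most simple poles on $y_i=y_j$, so it is a Laurent polynomial.

Both functionals vanish on $S_{k,H}$. Indeed, with $\phi(u)=(1-BTu)u^k$, Lemmas~\ref{lem-conv} and \ref{lem-pf} give
\[
\CT(S_{k,H}W_{r,s})=s\CT\big((\phi(x_0)J_t-\phi(x_0/t)J_t^*)HW_{r+1,s-1}\big)=0.
\]
For $M'$ we may assume, by rationality, that $A,B,t$ are positive integer powers of $T$. Then $M'$ is the average against the symmetrized Morris product in base $T$. After multiplication by this product, the substitution $y_s\mapsto y_s/T$ carries the first term of \eqref{SkH} to minus the second, by \eqref{omega} in base $T$. So $M'(S_{k,H})=0$.

It remains to show that $G$ is congruent to a constant modulo the $S_{k,H}$. Let $\nu\in[-r,r]^s$ be a weakly decreasing integer vector, and $m_\nu$ the monomial symmetric function. We find leading monomials by expanding in $y_2/y_1,\dots,y_s/y_{s-1}$. In the $j$th summand, $I$ and $I^*$ then have constant terms $t^{s-j}$ and $t^{j-1}$.

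If $\nu_1>0$, take $k=\nu_1-1$ and $H=m_{(\nu_2,\dots,\nu_s)}$. Then $S_{k,H}$ has exponents in $[-r,r]$ and components of degrees $|\nu|$ and $|\nu|-1$. If $\nu_1$ has multiplicity $d$ in $\nu$, the lexicographically largest monomial of degree $|\nu|$ is $y^\nu$, with coefficient
\[
\sum_{j=1}^d(T^{1-\nu_1}t^{j-1}-BTt^{s-j})=T^{1-\nu_1}\frac{1-t^d}{1-t}(1-BT^{\nu_1}t^{s-d})\ne0.
\]
By induction on degree and lexicographic order, $G$ is congruent to a Laurent polynomial with exponents in $[-r,0]$.

If $\nu\in[-r,0]^s$ and $\nu_s<0$ has multiplicity $d$, take $k=\nu_s$ and $H=m_{(\nu_1,\dots,\nu_{s-1})}$. Now $S_{k,H}$ has exponents in $[-r,0]$ and components of degrees $|\nu|$ and $|\nu|+1$. The largest monomial of degree $|\nu|$ is again $y^\nu$, with coefficient $\frac{1-t^d}{1-t}(1-AT^{-\nu_s}t^{s-d})\ne0$. A second induction, in which the degree increases to $0$, reduces $G$ to a constant.
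\end{proof}

\subsection{Completion of the proof}

The function $G$ in Theorem~\ref{thm1} is admissible for $(\ell,\bar\ell)$. Comparing coefficients in Proposition~\ref{prop-first} gives $\langle f[X]g[\bar X]G\rangle=M(f,g)\langle G\rangle$, and Proposition~\ref{prop-second} gives \eqref{main1}. Corollary~\ref{cor1} follows from this and Lemma~\ref{lem-M}. Indeed $\Lambda_i\Lambda_j\subset\Lambda_{i+j}$, and $Q'_\rho[y+\xi']$ has degree at most $\rho_1$ in each variable.

Now let $r\le m\le n$. Then $F_m$ is the product $F_0$ with $b$ replaced by $b+1$, multiplied by
\[
\prod_{j=n-m+1}^s(1-q^{b+1}y_j)\Big/\prod_{j=1}^s(1-q^{b+1}y_j).
\]
Insert \eqref{FW} and symmetrize in $x$ and in $y$. The numerator, together with the last two products in \eqref{FW}, becomes a symmetric polynomial of degree at most $1$ in each $y_j$. So we obtain $GW_{r,s}$ with $G$ admissible for $(r,r)$, with respect to $b+1$. Proposition~\ref{prop-first} gives the last assertion of the theorem. \qed

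\section{Proof of Theorem~\ref{thm2}}\label{sec-p2}

\subsection{The correction term}

Let $a,b,s\ge1$, $\ell=r+1$ and $\bar\ell=r$. In Proposition~\ref{prop-eq} with $G=1$ we have $\phi_{r+1}=-B(-q)^{-r}w_2\cdots w_\ell$, so
\begin{equation}\label{inhom}
\cD\langle\Pi\rangle=\frac{s(1-t)(1-q)B}{r+1}\,w_2\cdots w_\ell\,\frac{\CT(x_0\cdots x_r\Pi^+W_{r+1,s-1})}{\CT W_{r,s}}.
\end{equation}
In the numerator multiply all variables by $q$, and use $qz\,\omega_{a,b}(qz)=-\omega_{a-1,b+1}(z)$. Writing $W^+$ for $W_{r+1,s-1}$ with parameters $(a-1,b+1)$, we get
\[
(-1)^nq^{1-s}\CT\big((y_1\cdots y_{s-1})^{-1}\Pi^+(qw,\bar w/q)W^+\big).
\]
There are now $r+1$ variables $x_i$, so Theorem~\ref{thm1} applies. By \eqref{defB} with $\lambda=(1^{s-1})$ and $\mu=0$, the last expression equals
\[
(-1)^{r+1}t^{s-1}\prod_{i=0}^{s-2}\frac{1-qBt^i}{1-At^{i+1}}\;\Psi\,\CT W^+,\qquad\Psi:=\Phi_{A/q,qB,qU}(qw,\bar w/q).
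\]
Replacing $s$ by $s-1$ in \eqref{BF} increases $\sigma_i$ by $1$ exactly for $i\ge s$. Hence
\[
\frac{s(1-t)}{r+1}\frac{\CT W^+}{\CT W_{r,s}}=(1-t^s)\prod_{i=0}^{s-1}\frac{1-At^i}{1-qBt^i}\prod_{j=1}^r\frac{(1-A\gamma T^j)(1-t^sT^j)}{(1-\gamma T^j)(1-q\gamma T^j)},
\]
and \eqref{inhom} becomes
\begin{equation}\label{inhom2}
\cD\langle\Pi\rangle=-(1-q)(1-\gamma)K\,w_2\cdots w_\ell\,\Psi.
\end{equation}

Let $e=w_1\cdots w_\ell$. Let $\cD^+$ be the operator $\cD$ with $(A,B,U,w,\bar w)$ replaced by $(A/q,qB,qU,qw,\bar w/q)$, so that $D$ becomes $q^2D$. By \eqref{DPhi}, $\cD^+\Psi=0$. The operators $e^{-1}\cD e$ and $\cD^+$ agree term by term, except that their first terms are $(q+\gamma)/w_1$ and $(1+q\gamma)/w_1$. Therefore
\[
\cD(e\Psi)=-(1-q)(1-\gamma)\,w_2\cdots w_\ell\,\Psi.
\]
Together with \eqref{DPhi}, \eqref{inhom2} and Lemma~\ref{lem-unique}, this proves
\begin{equation}\label{wall}
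\langle\Pi\rangle=\Phi+K\,w_1\cdots w_{r+1}\,\Phi_{A/q,qB,qU}(qw,\bar w/q).
\end{equation}

To obtain \eqref{wallA}, put $\bar w=0$ and split $w$ into lists $w^{(1)}$ and $w^{(2)}$ of lengths $\ell(\lambda)$ and $\ell(\mu)$. Multiply \eqref{wall} by $\sum_\kappa Q_\kappa[\xi]P_\kappa(w^{(2)})$ and take the coefficient of $P_\lambda(w^{(1)})P_\mu(w^{(2)})$. By the Cauchy identity and Lemma~\ref{lem-M}, the terms $\langle\Pi\rangle$ and $\Phi$ give the left side of \eqref{wallA} and $\cA_{\lambda,\mu}$. For the last term, note that the shift $(A,B)\mapsto(A/q,qB)$ replaces $\xi$ by $\xi/q$, and that
\[
e\,P_{\hat\lambda}(w^{(1)})P_{\hat\mu}(w^{(2)})=P_\lambda(w^{(1)})P_\mu(w^{(2)})
\]
by \cite[VI, (4.17)]{Mac}. So this term gives $Kq^{|\hat\lambda|+|\hat\mu|}\cA^+_{\hat\lambda,\hat\mu}$. For \eqref{wallB}, multiply \eqref{wall} by $\sum_\kappa Q_\kappa[\xi]P_\kappa(w)$ and take the coefficient of $P_\mu(w)P_\lambda(\bar w)$.

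\subsection{Failure of the product formula}

Let $L=\ell(\lambda)+\ell(\mu)>r$, and fix $a$ as in the theorem. Take $c$ so large that each of the finitely many monomials $q^iT^j$ met below equals $1$ only if $i=j=0$. Suppose that \eqref{naive} holds for infinitely many $b$. By the polynomiality in Section~\ref{sec-tools}, $\cA_{\lambda,\mu}\CT F_0$ is then a Laurent polynomial in $B$. We show that it has a pole at
\[
B_0=q^{s-1}T^{L-n},\qquad\text{where}\quad D=T^{L-1}.
\]

By \eqref{BF}, the zeros of $\CT F_0$ are $B=T^{-i}q^{\min\{i,s\}-j}$ with $0\le i<n$ and $1\le j\le a$. If $B_0$ were one of them, then $i=n-L\le s-1$ and $i-j=s-1$, which is impossible.

At $B=B_0$, the factors that a cell $(i,j)$ contributes to $(U)_\lambda$, $(1/A)_\lambda$, $(AD)_\mu$ and $(qB/T)_\mu$ are
\[
1-q^{j-1-s}T^{n+1-i},\quad1-q^{j-1-a}T^{1-i},\quad1-q^{a+j-1}T^{L-i},\quad1-q^{s+j-1}T^{L-n-i}.
\]
They are nonzero because $\lambda_{n+1}\le s$, $a\ge\lambda_1$, $a\ge1$ and $s\ge1$ respectively. Among the other factors of \eqref{defA}, each nonempty one of $\lambda,\mu$ contributes exactly one simple zero to the denominator, from the last cell of its first column. The double product contributes one simple zero to the numerator if both partitions are nonempty, and nothing otherwise. In every case $\cA_{\lambda,\mu}$ has a simple pole at $B_0$, a contradiction. \qed

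\section{Proof of Theorem~\ref{thm3}}\label{sec-p3}

In this section $\int$ is integration over the unit torus with Haar measure, unless stated otherwise. All the $v_k$ are of order $p^{1/6}$. So for small $p$, the poles whose positions involve a $v_k$ lie far from the contours used below.

\subsection{Conversion of a variable}

For $s\ge1$ put
\[
\mathcal I=\frac{\prod_k\theta(v_ky_s)}{y_s\theta(y_s^2)}\prod_{j<s}\frac{\theta(ty_sy_j^\pm)}{\theta(y_sy_j^\pm)},\qquad
\mathcal J_h=\frac{x_0^{2r+1}}{\theta(x_0^2)\prod_{i=1}^r\theta(x_0x_i^\pm)\theta(hx_0x_i^\pm)}.
\]
The next lemma replaces Lemmas~\ref{lem-conv} and \ref{lem-pf}.

\begin{lem}\label{lem-ell}
\textup{(i)} If $x_0=q^{1/2}y_s$, then $\mathcal I\,\cW_{r,s}=-q^{1/2}\mathcal J_t\cW_{r+1,s-1}$.

\textup{(ii)} Let $h\in\{t,1/q\}$, and let $\phi$ be a theta function of degree $2r$. Let $H$ be invariant under permutations and inversions of $x_0,\dots,x_r$, and holomorphic near $q^{1/2}\le|x_0|\le1$, $|x_1|=\dots=|x_r|=1$. Then, for $y_1,\dots,y_{s-1}$ on the unit circle, the integral of $\phi(h^{1/2}x_0)\mathcal J_hH\cW_{r+1,s-1}$ over $|x_0|=q^{1/2}$, $|x_1|=\dots=|x_r|=1$ is zero.
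\end{lem}

\begin{proof}
With $y=y_s$, part (i) is the product of the identities
\begin{gather*}
\theta(v_ky)\Gamma(v_ky^\pm)=\Gamma(u_kx_0^\pm),\qquad
\frac1{y\theta(y^2)\Gamma(y^{\pm2})}=\frac{-q^{1/2}x_0}{\theta(x_0^2)\Gamma(x_0^{\pm2})},\\
\frac{\theta(tyy_j^\pm)\Gamma(ty^\pm y_j^\pm)}{\theta(yy_j^\pm)\Gamma(y^\pm y_j^\pm)}=\frac{\Gamma(q^{1/2}tx_0^\pm y_j^\pm)}{\Gamma(q^{1/2}x_0^\pm y_j^\pm)},\\
\frac{\Gamma(q^{1/2}tx_i^\pm y^\pm)}{\Gamma(q^{1/2}x_i^\pm y^\pm)}=\frac{\Gamma(Tx_0^\pm x_i^\pm)}{\Gamma(x_0^\pm x_i^\pm)}\frac{x_0^2}{\theta(x_0x_i^\pm)\theta(tx_0x_i^\pm)}.
\end{gather*}

In (ii), the zeros of $\theta(x_0^2)$ and $\theta(x_0x_i^\pm)$ are cancelled by $\cW_{r+1,s-1}$. No other pole lies in $q^{1/2}\le|x_0|\le1$, so we may move the contour to $|x_0|=1$. The function
\[
E(z)=\frac{z^{2r+1}\theta(z^2)\phi(z)}{\prod_{i=0}^r\theta(h^{1/2}zx_i^\pm)\theta(h^{-1/2}zx_i^\pm)}
\]
satisfies $E(pz)=E(z)=-E(1/z)$. Hence $E(z)\,dz/z$ has equal residues at reciprocal points, and its residues at the points $h^{1/2}x_i^{\pm1}$ add up to zero. The residue at $h^{1/2}x_0$ is a nonzero constant times $\phi(h^{1/2}x_0)\mathcal J_h$. So the integrand vanishes after averaging over permutations and inversions of $x_0,\dots,x_r$.
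\end{proof}

\subsection{A recursion}

Let
\[
\cZ(z)=\prod_{\zeta\in V}\frac{\theta(t^{1/2}z\zeta)}{\theta(t^{1/2}z/\zeta)}
=\prod_i\frac{\theta(q^{-1/2}Tzx_i^\pm)}{\theta(q^{-1/2}zx_i^\pm)}\prod_j\frac{\theta(tzy_j^\pm)}{\theta(zy_j^\pm)}.
\]
The first expression shows that
\[
\cZ(pz)=U^{-2}\cZ(z),\quad\cZ(z)\cZ(p/(tz))=1,\quad\cZ(\pm t^{-1/2})=U,\quad\cZ(\pm(p/t)^{1/2})=1,
\]
where the last two formulas hold for each sign.

Let $\kappa=(\kappa^{(1)},\dots,\kappa^{(6)})$ be a tuple of partitions. To the cell $\square=(i,j)$ of the $k$th diagram attach $v_\square=v_kq^{1-j}T^{i-1}$, and put $H_\kappa=\prod_{\square\in\kappa}\cZ(v_\square)$. Telescoping along the rows gives
\begin{equation}\label{corners}
N_\kappa(z):=\prod_{k=1}^6\theta(v_kz)\prod_{\square\in\kappa}\frac{\theta(Tv_\square z)\theta(v_\square z/q)}{\theta(tv_\square z)\theta(v_\square z)}
=\frac{\prod_{\square\text{ addable}}\theta(v_\square z)}{\prod_{\square\text{ removable}}\theta(tv_\square z)}.
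\end{equation}
Fix an addable cell $\square_0$, write $v_0=v_{\square_0}$, and let
\[
\Theta(z)=\frac{N_\kappa(z)}{z\,\theta(tz^2)\theta(v_0z^\pm)}.
\]
By \eqref{bal}, $\Theta\cZ$ is invariant under $z\mapsto pz$. Modulo $p^{\mathbb Z}$, the poles $z_0$ of $\Theta$ are simple, and they are listed below with the values of $\cZ(z_0)H_\kappa$:
\[
\begin{array}{c|cccc}
z_0&v_0&p/(tv_\square),\ \square\text{ removable}&\pm t^{-1/2}&\pm(p/t)^{1/2}\\\hline
\cZ(z_0)H_\kappa&H_{\kappa+\square_0}&H_{\kappa-\square}&UH_\kappa&H_\kappa
\end{array}
\]
Thus
\begin{equation}\label{rel}
\Omega_{\kappa,\square_0}:=\sum_{z_0}\Res_{z=z_0}\Big(\Theta(z)\frac{dz}z\Big)\cZ(z_0)H_\kappa
\end{equation}
is a linear combination of $H_{\kappa+\square_0}$, $H_\kappa$ and the $H_{\kappa-\square}$. Its coefficients involve $r,s$ only through $U$, and the coefficient of $H_{\kappa+\square_0}$ is nonzero. By the residue theorem, $-\Omega_{\kappa,\square_0}$ is the sum of the residues of $\Theta\cZ H_\kappa\,dz/z$ at the points $q^{1/2}x_i^{\pm1}$ and $y_j^{\pm1}$.

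Choose one removable cell in every nonempty tuple. Define $L_\kappa$ recursively from $L_0=1$ by requiring that, for these cells, \eqref{rel} vanishes when each $H$ is replaced by the corresponding $L$. Then $L_\kappa$ is a meromorphic function of $p^{1/2},q^{1/2},T^{1/2},U$ and the $v_k$.

\begin{prop}\label{prop-e1}
Let $G(y)$ be symmetric and a theta function of degree $2r+1$ in each variable. Suppose that $G$ is divisible by $\prod_{j,k}\prod_{i=1}^{n_k}\theta(v_kT^{i-1}y_j^\pm)$ for some integers $n_k\ge0$. If $\ell(\kappa^{(k)})\le n_k$ for all $k$, then
\[
\int H_\kappa G\cW_{r,s}=L_\kappa\int G\cW_{r,s}.
\]
For $s=0$ and $G=1$ this holds for every $\kappa$.
\end{prop}

\begin{proof}
It suffices to show that $\int\Omega_{\kappa,\square_0}G\cW_{r,s}=0$ whenever $\kappa+\square_0$ satisfies the length conditions. By symmetry we need only consider the residues at $q^{1/2}x_1$ and at $y_s$.

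Take the residue at $z=q^{1/2}x_1$, multiply by $\cW_{r,s}$, and use $z$ in place of $x_1$. Up to a constant, the factors depending on $z$ are
\begin{equation}\label{odd}
\frac{\theta(z^2;q)}z\cdot\frac{\prod_k\Gamma(qv_kz^\pm)}{\theta(v_0z^\pm)}
\prod_{\square\in\kappa}\frac{\theta(Tv_\square z^\pm)}{\theta(v_\square z^\pm)}
\prod_{i\ge2}\frac{\Gamma(q^{1/2}Tz^\pm x_i^\pm)}{\Gamma(q^{1/2}z^\pm x_i^\pm)}
\prod_j\frac{\Gamma(Tz^\pm y_j^\pm)}{\Gamma(qz^\pm y_j^\pm)}.
\end{equation}
Here the factor of a cell is the product of its factor in $N_\kappa$ and the part of $\cZ(v_\square)$ that involves $x_1$. The function \eqref{odd} has no poles in $q^{1/2}\le|z|\le1$ and changes sign under $z\mapsto1/z$. So its integral is zero.

Now take the residue at $z=y_s$, and put $y=y_s$ and $x_0=q^{1/2}y$. Let $H^+_\kappa$ be $H_\kappa$ for the variables of $\cW_{r+1,s-1}$. Comparing cell by cell, we find
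\[
N_\kappa(y)H_\kappa=H_\kappa^+\prod_k\theta(v_ky)\prod_{\square\in\kappa}\frac{\theta(q^{-1}v_\square y^\pm)}{\theta(v_\square y^\pm)}.
\]
The factors of $\cZ(y)$ that involve $x_1,\dots,x_r$ equal $\mathcal J_{1/q}/\mathcal J_t$. By Lemma~\ref{lem-ell}(i), the residue times $G\cW_{r,s}$ is therefore a constant multiple of $\phi(q^{-1/2}x_0)\mathcal J_{1/q}H^+_\kappa\cW_{r+1,s-1}$, where, after telescoping along the rows,
\[
\phi(y)=\frac{G(y_1,\dots,y_{s-1},y)}{\theta(v_0y^\pm)}\prod_{k=1}^6\prod_{i=1}^{n_k}\frac{\theta(v_kq^{-\kappa^{(k)}_i}T^{i-1}y^\pm)}{\theta(v_kT^{i-1}y^\pm)}.
\]
The row containing $\square_0$ supplies $\theta(v_0y^\pm)$ to the numerator, and $G$ cancels the other denominators. So $\phi$ is a theta function of degree $2r$, and Lemma~\ref{lem-ell}(ii) with $h=1/q$ completes the proof.
\end{proof}

Let $\cZ'$, $H'_\kappa$, $\Omega'_{\kappa,\square_0}$ and $L'_\kappa$ be obtained by the replacement
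\[
(q,T,t,U,v_k,V)\mapsto(T,\,t,\,1/q,\,t^s,\,v'_k,\,V'),\qquad v'_k=T^{m_k-1/2}v_k.
\]
Since $\sum m_k=2r+1$, the new parameters again satisfy the first condition in \eqref{bal}.

\begin{prop}\label{prop-e2}
If $\kappa_1^{(k)}\le m_k$ for all $k$, then $\langle H'_\kappa\rangle_{\rm ell}=L'_\kappa$.
\end{prop}

\begin{proof}
We show that $\int\Omega'_{\kappa,\square_0}G_0\cW_{r,s}=0$ whenever $\kappa+\square_0$ satisfies the hypothesis. The poles of $\cZ'$ are the points $T^{1/2}y_j^{\pm1}$, so only the residue at $z=T^{1/2}y_s$ has to be considered. The cell factors combine as in \eqref{odd}, and
\[
\theta(v'_kz)\prod_{i=1}^{m_k}\theta(v_kT^{i-1}y_s^\pm)=\theta(v_ky_s)\prod_{j=1}^{m_k}\theta(v'_kT^{1-j}z^\pm).
\]
Hence, up to a factor depending only on $y_1,\dots,y_{s-1}$, the residue times $G_0$ equals $\mathcal I\,\phi(z)$ with
\[
\phi(z)=\frac1{\theta(v'_0z^\pm)}\prod_{k=1}^6\prod_{j=1}^{m_k}\theta(v'_kT^{1-j}z^\pm)\prod_{\square\in\kappa}\frac{\theta(tv'_\square z^\pm)}{\theta(v'_\square z^\pm)}.
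\]
Telescoping along the columns leaves one factor $\theta(v'_kT^{1-j}t^dz^\pm)$ for each $k$ and each $j\le m_k$, where $d$ is the length of the $j$th column of $\kappa^{(k)}$. One of these is $\theta(v_0'z^\pm)$. So $\phi$ is a theta function of degree $2r$. Since $z=t^{1/2}x_0$ for $x_0=q^{1/2}y_s$, Lemma~\ref{lem-ell} with $h=t$ shows that the integral vanishes.
\end{proof}

\subsection{Completion of the proof}

Let $\kappa$ and $\eta$ be tuples with $\ell(\kappa^{(k)})+\eta_1^{(k)}\le m_k$ for all $k$. After telescoping along the columns, the denominator of $H'_\eta$ consists of the factors $\theta(v_kT^{m_k-i}y_j^\pm)$ with $1\le i\le\eta^{(k)}_1$. So $G=G_0H'_\eta$ satisfies the hypothesis of Proposition~\ref{prop-e1} with $n_k=m_k-\eta_1^{(k)}$. Together with Proposition~\ref{prop-e2}, this gives
\begin{equation}\label{efact}
\langle H_\kappa H'_\eta\rangle_{\rm ell}=L_\kappa L'_\eta.
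\end{equation}

For $\beta=T^{1/2}u_k$, the product over $V$ in \eqref{skew} is $\prod_\square\cZ(v_\square)$, with the cells placed in the $k$th diagram. This follows from $\theta(p/z)=\theta(z)$. Consequently
\[
\cR_{\lambda,\mu}(V)=\sum_\kappa c_\kappa H_\kappa,
\]
where $\kappa^{(2)}\subset\lambda$, $\kappa^{(6)}\subset\mu$, the other four partitions are empty, and the coefficients $c_\kappa$ involve $r,s$ only through $U$.

Eliminate $v_1$ by \eqref{bal}. Then $\sum_\kappa c_\kappa L_\kappa-\cS_{\lambda,\mu}$ is a meromorphic function of $p^{1/2}$ in the punctured unit disc and of $q^{1/2},T^{1/2},U,v_2,\dots,v_6\in\mathbb C^*$. By Proposition~\ref{prop-e1} with $s=0$ and the elliptic AFLT integral, it vanishes on the hypersurface $U=T^N$ for every large integer $N$. All these hypersurfaces pass through the locus $U=T=1$, whereas the zero divisor of a nonzero meromorphic function has locally only finitely many components. Hence
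\[
\sum_\kappa c_\kappa L_\kappa=\cS_{\lambda,\mu}
\]
identically. In particular the primed version of this identity holds as well. Expanding $\cR_{\lambda,\mu}(V)$ and $\cR'_{\nu,\rho}(V')$ and applying \eqref{efact} to each term proves the theorem. \qed

\end{document}
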